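\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hmargin=1.15in,top=1.25in,bottom=1.15in]{geometry}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\sMbar}{\overline{\mathcal{M}}}
\newcommand{\sUbar}{\overline{\mathcal{U}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
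\newcommand{\an}{\mathrm{an}}
\newcommand{\ra}{\rightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Alternate compactifications of the moduli space of maps of any genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Viscardi's spaces of $m$-stable maps compactify the space of maps from pointed elliptic curves to a projective variety $X$. We define $m$-stable maps in every genus $g\geq 1$ and show that they form a proper algebraic stack $\sMbar^m_{g,n}(X,d)$ with finite diagonal, in all characteristics. In characteristic zero its coarse moduli space is projective. For $m\geq d+n$, no subcurve of positive genus is contracted. We also determine how far Viscardi's irreducibility theorem extends: for $r\geq 3$ and $d\geq 2g$, the space $\sM_{g,0}(\PP^r,d)$ has an irreducible compactification that is open in the stack of maps from smoothable curves if and only if $g\leq 2$.
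\end{abstract}

\maketitle
\tableofcontents
\def\thepart{\Roman{part}}

\section{Introduction}

\subsection{Background}
A Kontsevich stable map may contract a subcurve of positive genus, and this is one source of extra components in $\sMbar_{g,n}(\PP^r,d)$. In genus one, Viscardi \cite{V} traded such subcurves for the elliptic $l$-fold points of Smyth \cite{S1}, which are the Gorenstein singularities of genus one with $l$ branches.

\begin{definition}[\cite{V}]\label{def:V}
A map $\mu:C\ra X$ from a reduced connected curve of genus one, with distinct smooth markings, is \emph{$m$-stable} if:
\begin{enumerate}
\item each singularity of $C$ is a node or an elliptic $l$-fold point with $l\leq m$;
\item if the minimal genus one subcurve is contracted, it carries more than $m$ markings and points of attachment to the rest of $C$;
\item each contracted branch of an elliptic $l$-fold point carries a node or a marking, and each other contracted rational component has at least three special points.
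\end{enumerate}
\end{definition}

Viscardi's main theorem is that these maps form a proper Deligne--Mumford stack, provided the characteristic is zero, or exceeds both $3$ and the degree $d$. (See \cite[Remark 2.6]{BCM} for a correction to the proof.) For $X=\PP^r$ he showed that the stack is independent of $m$ once $m\geq d+n$, and is then irreducible. Higher genus and projectivity of the coarse space are among the problems left open in \cite[Section 1.4]{V}.

\subsection{Statement of the main results}
In Definition \ref{def:stable} we replace conditions (1) and (2) by two inequalities on the poles and zeros of global differentials. These make sense in any genus and require no list of singularities.

\begin{theorem}\label{thm:A}
Let $X$ be a projective scheme over a noetherian base. Let $g,d\geq 1$ and $m,n\geq 0$.
\begin{enumerate}
\item The $m$-stable $n$-pointed maps to $X$ of genus $g$ and degree $d$ form a proper algebraic stack $\sMbar^m_{g,n}(X,d)$ with finite diagonal. It is open in the stack of all maps from reduced pointed curves, and it contains all maps with smooth domain.
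\item For $g=1$ its objects are those of Definition \ref{def:V}.
\item Over a field of characteristic zero it is a Deligne--Mumford stack with projective coarse moduli space.
\end{enumerate}
\end{theorem}

Neither the maps nor their domains are assumed to be smoothable. Fixing a curve class $\beta$ selects an open and closed substack, so Viscardi's theorem is the case $g=1$. To our knowledge (3) is new even there.

The bound at which the spaces stabilize does not depend on the genus.

\begin{theorem}\label{thm:B}
If an $m$-stable map contracts a connected subcurve of genus $h>0$, then $mh<d+n$. For $m\geq d+n$ there are thus no such subcurves, and $\sMbar^m_{g,n}(X,d)$ is independent of $m$.
\end{theorem}

It remains to ask whether the extra components can be removed, by this or any other stability condition. Work over an algebraically closed field of characteristic zero. Let $\mathfrak V_g$ be the reduced closure of the locus of smooth genus $g$ curves in the stack of all proper one-dimensional schemes. By analogy with \cite{S3}, a \emph{modular compactification} of $\sM_{g,0}(\PP^r,d)$ will mean a proper open substack of the stack of maps from curves in $\mathfrak V_g$ to $\PP^r$ that contains $\sM_{g,0}(\PP^r,d)$. The curves may be non-reduced, but they carry no further structure.

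\begin{theorem}\label{thm:C}
Let $g\geq 1$ and $d\geq 2g$.
\begin{enumerate}
\item $\sM_{g,0}(\PP^r,d)$ has an irreducible modular compactification by reduced curves if and only if $g=1$ or $r=1$.
\item For $r\geq 3$, it has an irreducible modular compactification if and only if $g\leq 2$.
\end{enumerate}
\end{theorem}

The genus two space is explicit, and exists for all $r\geq 1$ and $d\geq 3$. It consists of the finite maps such that $H^1(\mu^*\sO(1))=0$ and $\mu^*\sO(2)$ has no non-zero nilpotent section (Theorem \ref{thm:two}).

\subsection{Outline of the paper}
Section \ref{sec:prelim} defines $m$-stability and collects facts on models of curves. Section \ref{sec:construction} proves properness. To a one-parameter family of maps we attach a convex, submodular, piecewise linear function. Its largest minimizer gives the $m$-stable limit, and its slopes at infinity record the stability of the generic fiber. Sections \ref{sec:stab}, \ref{sec:proj} and \ref{sec:irred} treat stabilization, projectivity and irreducibility. Section \ref{sec:example} contains examples.

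\subsection{Future directions and related work}

\subsubsection{Genus one}
Ranganathan, Santos-Parker and Wise \cite{RSW} obtain $m$-stable curves by contracting the inside of a circle on a tropical curve. Our proof starts from that picture, but gives each branch its own radius. For curves rather than maps, projectivity is due to Smyth \cite{S2}; further Gorenstein compactifications are studied in \cite{BKN,BDP}.

\subsubsection{Genus two}
Battistella \cite{Ba} constructed $m$-stable curves of genus two. The main component of the space of genus two maps was desingularized by Hu, Li and Niu \cite{HLN} using blow-ups, and by Battistella and Carocci \cite{BC} using admissible covers and logarithmic structures. The idea of replacing a hyperelliptic cover of a line by a ribbon comes from \cite{BC}. Theorem \ref{thm:two} carries it out with no auxiliary data, but does not assert smoothness.

\subsubsection{Arbitrary genus}
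For $g\geq2$ our curves need not be Gorenstein, and $m=0$ does not give Kontsevich's space. Contracted components carrying no marking or rational tail are collapsed from the start, much as Smyth collapses unmarked components in \cite{S3}. For large $m$ the closest earlier construction is the space of finite maps from reduced curves of Alexeev and Knutson \cite{AK}, whose projectivity is studied in \cite{HFJR}. Polishchuk \cite{P} relates Smyth's spaces to torus quotients of stacks of pointed curves that exist in any genus.

\subsubsection{Open cases}
We prove projectivity only in characteristic zero. Theorem \ref{thm:C} concerns $n=0$, and it leaves open compactifications by non-reduced curves when $r=2$ and $g\geq3$.

\subsection{Notation}
Outside Lemma \ref{lem:kollar} and Sections \ref{sec:irred}--\ref{sec:example}, curves are reduced, connected and projective. Genus means arithmetic genus, and markings are smooth and distinct. We fix $X\subset\PP^r$ and put $L=\mu^*\sO(1)$. A component is \emph{contracted} if $\mu$ is constant on it. For a real number $x$ we write $x^\pm=\max(\pm x,0)$. Vectors are compared coordinatewise, and $\vee,\wedge$ denote their maximum and minimum.

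\part{Moduli spaces of $m$-stable maps}

\section{Preliminaries}\label{sec:prelim}

\subsection{$m$-stable maps}
Let $(C,p_1,\ldots,p_n,\mu)$ be a pointed map of genus $g\geq1$ over an algebraically closed field $k$.

\begin{definition}
A \emph{tail} of $C$ is a connected nodal subcurve of genus zero that meets the rest of $C$ in a single point, a node of $C$. The \emph{core} $Z$ is the union of the components lying in no tail. An \emph{anchor} is a marking on $Z$, or a point where a tail meets $Z$. A \emph{petal} is a component of $Z$ whose intersection with the smooth locus of $Z$ is isomorphic to $\bA^1$.
\end{definition}

The core is connected of genus $g$ and has no tails, and the anchors are smooth points of it. Put $\Omega=H^0(Z,\omega_Z)$. A non-zero element of $\Omega$ restricts to a non-zero regular form on the smooth locus of $Z$.

Suppose that every contracted component of $Z$ has an anchor. Give each anchor $q$ a weight $a_q\geq0$. For $0\neq\eta\in\Omega$, set $w_a(\eta)=0$ if $\eta$ is non-zero on some non-contracted component. Otherwise set
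\[
w_a(\eta)=\min_q\ a_q(1+\ord_q\eta),
\]
where $q$ runs over the anchors with $\ord_q\eta<\infty$.

Similarly, give each petal $B$ a weight $b_B\geq 0$. In an affine coordinate, $\eta|_B=P_B(z)\,dz$ for a polynomial $P_B$. Set
\[
w^b(\eta)=\max_{B:\,P_B\neq0}\ b_B(1+\deg P_B),
\]
an empty maximum being $0$. Letting $\eta_1,\ldots,\eta_g$ run over the bases of $\Omega$, define
\[
\lambda^+(a)=\max\sum_i w_a(\eta_i),\qquad \lambda^-(b)=\min\sum_i w^b(\eta_i).
\]
Both functions are non-decreasing in each variable.

\begin{definition}\label{def:stable}
The map is \emph{$m$-stable} if:
\begin{enumerate}
\item $\sum_B b_B\leq m\lambda^-(b)$ for all $b\geq0$;
\item $\sum_q a_q>m\lambda^+(a)$ for all non-zero $a\geq0$;
\item each contracted component of $Z$ has an anchor, and each contracted component of a tail has at least three nodes or markings.
\end{enumerate}
\end{definition}

A non-constant map from a smooth curve is $m$-stable, since it has no petals and $\lambda^+=0$. Taking $b$ supported on one petal shows that (1) implies
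\begin{equation}\label{eq:support}
\text{on each petal, some element of $\Omega$ is non-zero.}
\end{equation}

\begin{lemma}\label{lem:minimal}
If \eqref{eq:support} holds, every connected subcurve $E\subset C$ of genus $g$ contains $Z$.
\end{lemma}
\begin{proof}
After discarding components in tails we may assume $E\subset Z$. The map $H^1(\sO_Z)\ra H^1(\sO_E)$ is bijective. So the ideal $I$ of $E$ in $Z$ has no cohomology, and by duality every element of $\Omega$ vanishes off $E$.

Suppose $E\neq Z$, and collapse $E$ to a point. The result has structure sheaf $k\oplus I$, so it has genus zero and is a tree of smooth rational curves. A component farthest from the image of $E$ is a petal of $Z$. This contradicts \eqref{eq:support}.
\end{proof}

\begin{lemma}\label{lem:genusone}
For $g=1$, Definitions \ref{def:V} and \ref{def:stable} agree.
\end{lemma}
\begin{proof}
Assume \eqref{eq:support}. Let $\eta$ span $\Omega$, and let $E$ be the union of the components where $\eta\neq0$. Then $H^0(\omega_E)=\Omega$, so $E$ is connected of genus one, and $E=Z$ by Lemma \ref{lem:minimal}. The injection $\eta:\sO_Z\ra\omega_Z$ is bijective, because both sheaves have $\chi=0$. So under either definition $C$ is Gorenstein.

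By \cite[Lemmas 3.1 and 3.3]{S1}, the core of a Gorenstein genus one curve is its minimal genus one subcurve and has $\omega_Z\cong\sO_Z$. Moreover, it is either nodal without petals, or it consists of $l$ petals through an elliptic $l$-fold point. Thus $\lambda^-(b)=\max b_B$, and (1) says $l\leq m$. If $Z$ is contracted then $\lambda^+(a)=\min a_q$, and (2) says that there are more than $m$ anchors. Otherwise $\lambda^+=0$ and (2) holds automatically. Given this, the two conditions (3) coincide.
\end{proof}

\subsection{Volumes}
Let $\Omega$ be a $g$-dimensional vector space over a field with a real valuation $\val$, possibly trivial. Fix a trivialization of $\det\Omega$. We consider functions
\[
v(\eta)=\min_\alpha\,(\val\phi_\alpha(\eta)+t_\alpha),
\]
where the $\phi_\alpha$ are finitely many linear forms spanning $\Omega^\vee$ and the $t_\alpha$ are real. Define $\vol(v)$ to be the maximum, over all bases, of $\sum v(\eta_i)-\val\det(\eta_1,\ldots,\eta_g)$. The following is standard; compare \cite{BE}.

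\begin{lemma}\label{lem:vol}
\begin{enumerate}
\item $\vol(v)=\min_{\alpha_1,\ldots,\alpha_g}\big(\val\det(\phi_{\alpha_1},\ldots,\phi_{\alpha_g})+\sum t_{\alpha_i}\big)$.
\item If $v''\geq\max(v,v')$, then $\vol(v'')+\vol(\min(v,v'))\geq\vol(v)+\vol(v')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Expanding $\det(\phi_{\alpha_i}(\eta_j))$ gives the inequality $\leq$ in (1). For a minimizing tuple, Cramer's rule gives $v=\min_i(\val\phi_{\alpha_i}+t_{\alpha_i})$. So the dual basis diagonalizes $v$, and it gives equality. By (1), any diagonalizing basis computes $\vol(v)$.

For (2), choose a basis diagonalizing both $v$ and $v'$ \cite[Section 1]{BE}. It computes the volumes of $v$, $v'$ and $\min(v,v')$, and it bounds $\vol(v'')$ from below.
\end{proof}

For the trivial valuation, (1) expresses $\lambda^+$ and $-\lambda^-$ as minima of finitely many integral linear forms. The $\phi_\alpha$ are then Taylor coefficients of differentials.

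\subsection{Models}
Let $\Delta=\Spec A$, where $A$ is a complete discrete valuation ring with algebraically closed residue field, uniformizer $\varpi$ and fraction field $K$. We make finite extensions of $K$ without comment. Let $C$ be a geometrically reduced and connected curve over $K$, and let $C^\an$ be its Berkovich space over the completed algebraic closure $\KK$.

A \emph{model} of $C$ is a flat projective extension $\sC\ra\Delta$ with reduced special fiber $C_0$. The components of $C_0$ define type 2 points of $C^\an$, the \emph{vertices} of $\sC$.

\begin{lemma}\label{lem:models}
\begin{enumerate}
\item A finite set $V$ of type 2 points meeting every component of $C$ is the vertex set of a unique model. Inclusions of vertex sets correspond to morphisms of models.
\item Given $\mu:C\ra\PP^r$, there is a finite set $V_\mu$ such that $\mu$ extends to a model exactly when $V\supset V_\mu$. It is the set of non-contracted vertices.
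\item The fibers of $C^\an\ra C_0$ over closed points are the connected components of $C^\an\setminus V$. A point is smooth exactly when its fiber is an open disc, and it is a node if its fiber is an open annulus.
\end{enumerate}
\end{lemma}
\begin{proof}
By the reduced fiber theorem \cite{BLR}, any flat projective extension is dominated by a model. So there is a model, dominating any given ones, to which $\mu$ extends and whose vertices include $V$.

Let $D$ be a sum of sections through smooth points, one on each component in $V$. The maps $H^1(\sO(tD))\ra H^1(\sO((t+1)D))$ are surjective, hence eventually bijective. So $\sO(tD)$ is eventually globally generated, and the Stein factorization of the resulting morphism is a model with vertex set $V$.

A model is integrally closed in its generic fiber. Hence a morphism $\tau$ of models satisfies $\tau_*\sO=\sO$ and is determined by the curves it contracts. This proves (1), and (2) follows by rigidity. Part (3) is \cite[Satz 6.1]{Bo} and \cite[Propositions 2.2 and 2.3]{BL}.
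\end{proof}

Now let $g\geq1$. Let $\sD\subset C^\an$ be the set of points having an open disc as a neighborhood. Each component of the smooth locus of $C$ is either an affine line or has a minimal skeleton, which is the complement of $\sD$ in it \cite[Theorem 4.22]{BPR}. So each connected component of $\sD$ is either an affine line, or an open disc whose boundary is a type 2 point.

Say that $y$ lies \emph{beyond} $x$ if it lies in an open disc with boundary $\{x\}$. At a type 2 point of $\sD$, the residue curve is $\PP^1$ and all directions but one are open discs. A type 2 point outside $\sD$ has positive genus, or at least two directions along the skeleton. Lemma \ref{lem:models}(3) therefore gives:
\begin{equation}\label{eq:petal}
\parbox{0.84\textwidth}{if no vertex lies beyond the vertex $x$, then the component $x$ meets the smooth locus of $C_0$ in an affine line exactly when $x\in\sD$.}
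\end{equation}

For $\eta\in H^0(C_\KK,\omega)$ and a type 2 point $x$, let $v_x(\eta)$ be the valuation of $\eta$ along the component $x$ of a model, relative to a generator of $\omega_{\sC/\Delta}$. This sheaf is flat over $\Delta$ and restricts to $\omega_{C_0}$. So the forms with $v_x\geq0$ at all vertices make up a lattice whose reduction is $H^0(C_0,\omega_{C_0})$.

Suppose that $\eta=\sum_{i\geq1}c_iz^{i-1}dz$ on an open unit disc or an affine line. If $x$ is the point with center $0$ and radius $|\varpi|^\rho$, then
\begin{equation}\label{eq:gauss}
v_x(\eta)=\min_i\,(\val c_i+i\rho).
\end{equation}
This includes the boundary of the disc, where $\rho=0$. In particular, $v_y(\eta)>v_x(\eta)$ if $y$ lies beyond $x$ and $v_x(\eta)$ is finite.

\section{Construction of $\sMbar^m_{g,n}(X,d)$}\label{sec:construction}

\subsection{Definition of the moduli problem}
Maps of degree $d$ from reduced $n$-pointed curves of genus $g$ to $X$ form an algebraic stack, locally of finite type, with separated quasi-compact diagonal. This follows from \cite[Appendix B]{S3} and the representability of Hom schemes. Let $\sMbar^m_{g,n}(X,d)$ be the substack of families whose geometric fibers are $m$-stable.

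An \emph{$m$-stable model} of a pointed map over $K$ is a model to which the map and markings extend with $m$-stable special fiber. The main step is the following.

\begin{theorem}\label{thm:val}
Let $(C,p_1,\ldots,p_n,\mu)$ be a pointed map to $\PP^r$ over $K$.
\begin{enumerate}
\item (Generization) If it has an $m$-stable model, it is $m$-stable.
\item (Existence) If it is $m$-stable, it has an $m$-stable model after a finite extension of $K$.
\item (Uniqueness) It has at most one $m$-stable model.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:A}(1) and (2), assuming Theorem \ref{thm:val}]
Part (2) is Lemma \ref{lem:genusone}. For (1), factoring through $X$ is a closed condition, so we may take $X=\PP^r_\ZZ$.

Consider a family over an integral base. After shrinking and a finite cover, the components, tails, anchors and petal coordinates of the generic fiber spread out to those of every fiber. By Lemma \ref{lem:vol}(1), the functions $\lambda^\pm$ depend only on which of finitely many determinants vanish, so they are constant on a dense open set. Hence $m$-stability is constructible. By Theorem \ref{thm:val}(1), it is open.

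By condition (3), each maximal tail contains a marking or has positive degree. So there are at most $d+n$ anchors, and at most $d+2(d+n)$ components. A line bundle of degree $2g+1$ on each component is very ample \cite[Theorem 1.1]{CFHR}. The stack is therefore of finite type. It is proper by Theorem \ref{thm:val}(2), (3) and the valuative criteria \cite[Section 7]{LMB}.

In particular its diagonal is proper, so the reduced identity component of an automorphism group is an abelian variety. This has a fixed point on each component of $C$: any point if the component is not contracted, and a node or marking otherwise. Hence it acts trivially, and the diagonal is finite.
\end{proof}

\subsection{Valuative criterion for properness}
We now prove Theorem \ref{thm:val}. We allow degree zero, because the first step passes to the core.

\subsubsection{Reduction to a generic fiber without tails}\label{sec:reduction}
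Let $C$ have core $Z$ and maximal tails $R_q$. Mark $Z$ by its anchors, and mark each $R_q$ additionally by $q$. Stability of $C$ is equivalent to $m$-stability of $Z$ together with Kontsevich stability of the $R_q$. Gluing stable models of these pieces gives an $m$-stable model of $C$.

Conversely, let $\sC$ be an $m$-stable model. Its vertices define models $\sC'$ of $Z$ and $\sR_q$ of $R_q$. Gluing these along the closures of the points $q$ gives a model with the same vertices as $\sC$, which is therefore $\sC$. The subcurve $C_0'\subset C_0$ is connected of genus $g$, so it contains the core of $C_0$ by Lemma \ref{lem:minimal}. Hence the special fiber of each $\sR_q$ is a tail of $C_0$, and all the pieces are stable models.

The three assertions are known for Kontsevich stable maps of genus zero. So we may assume that \emph{$C$ has no tails}.

In that case let $\sC$ be an $m$-stable model. Each node on a tail of $C_0$ is smoothed in $\sC$, since otherwise it would cut a tail off $C$. The preimage of a maximal tail in $C^\an$ is thus an open disc. Removing the vertices of the tails gives a model $\sZ$ whose special fiber is the core of $C_0$.

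By condition (3), the disc over each anchor contains a marking or a point of $V_\mu$, and each contracted vertex of $\sZ$ has an anchor. It follows that \emph{every contracted component of $C$ is marked}. We may assume this in all three parts of the theorem.

\subsubsection{A convex function}
Let $J$ consist of the markings and the points of $V_\mu\cap\sD$. Identify each component of $\sD$ with the open unit disc or the affine line. Choose distinct $\KK$-points $c_j$, for $j\in J$, such that $c_j=j$ if $j$ is a marking and $c_j$ lies beyond $j$ otherwise. Let $x_j(t)$ be the point with center $c_j$ and radius $|\varpi|^t$.

We let $t$ range over a closed interval $I_j$. Its lower end is $0$ on a disc and $-\infty$ on a line. Its upper end is $+\infty$ for a marking, and otherwise is the value at which $x_j(t)=j$. For $\rho\in I=\prod I_j$, put
\[
V(\rho)=\{x_j(\rho_j):j\in J\}\cup(V_\mu\setminus\sD),\qquad v_\rho=\min_{x\in V(\rho)\cup V_\mu}v_x.
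\]
Formula \eqref{eq:gauss} defines $v_\rho$ for irrational $\rho$ as well. The set $V(\rho)$ meets every component of $C$, so $v_\rho$ is finite on non-zero forms.

Let $\ell(\rho)$ be the length of the union of the paths $\{x_j(t):t\in I_j,\ t\leq\rho_j\}$. On an affine line we cut the paths off at $t=-M$ and subtract $M$, for $M\gg0$. Define
\[
F(\rho)=\ell(\rho)-m\vol(v_\rho).
\]

\begin{lemma}\label{lem:convex}
The function $F$ is a maximum of finitely many rational affine functions, and
\[
F(\rho\vee\rho')+F(\rho\wedge\rho')\leq F(\rho)+F(\rho').
\]
\end{lemma}
\begin{proof}
Let $\phi_{j,i}(\eta)$ be the coefficient of $(z-c_j)^{i-1}dz$ in $\eta$. By \eqref{eq:gauss}, $v_\rho$ is the minimum of the functions $\val\phi_{j,i}+i\rho_j$, and of similar functions, independent of $\rho$, for the points of $V_\mu$. The number of isolated zeros of $\eta$ is bounded, so finitely many $i$ suffice. Lemma \ref{lem:vol}(1) gives the first assertion for $-\vol(v_\rho)$.

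Since $v_{x_j(t)}$ increases with $t$, we have $v_{\rho\wedge\rho'}=\min(v_\rho,v_{\rho'})$ and $v_{\rho\vee\rho'}\geq\max(v_\rho,v_{\rho'})$. Lemma \ref{lem:vol}(2) gives the second assertion for $-\vol(v_\rho)$.

The second assertion for $\ell$ follows from inclusion--exclusion. For the first, work in one component of $\sD$. For a non-empty set $S$ of indices in it, let $\gamma_S$ be the overlap of the full rays to the $c_j$, $j\in S$; that is, the sum of their lengths minus the length of their union. Then $\ell(\rho)\geq\sum_{j\in S}\rho_j-\gamma_S$. Equality holds if $S$ contains exactly one index for each outer endpoint of the union of the paths.
\end{proof}

Call $\rho$ \emph{optimal} if $F(\sigma)\geq F(\rho)$ for all $\sigma\leq\rho$, and $F(\sigma)>F(\rho)$ for all $\sigma\geq\rho$ other than $\rho$. By convexity this can be tested on the directional derivatives $F'(\rho;u)$ with $u\leq0$ or $u\geq0$.

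Call a rational point $\rho\in I$ a \emph{cut} if no point of $V(\rho)$ lies beyond another. Let $\sZ_\rho$ be the model with vertex set $V(\rho)$, and let $Z_\rho$ be its special fiber. Each $j\in J$ is either a vertex of $\sZ_\rho$ or lies in the disc over a smooth point $q\in Z_\rho$. In the second case we write $j\in q$.

In each such disc, add as vertices the points of $V_\mu$ and the points where the paths to the $j\in q$ branch. Call the resulting model $\sC_\rho$. By Lemma \ref{lem:models}, each $q$ becomes a marking or the point of attachment of a Kontsevich stable tail, and no other choice of vertices in these discs has this effect.

\begin{lemma}\label{lem:cuts}
The $m$-stable models are exactly the models $\sC_\rho$ with $\rho$ an optimal cut.
\end{lemma}
\begin{proof}
\textbf{Step 1:} \emph{An $m$-stable model $\sC$ equals $\sC_\rho$ for some cut $\rho$, and the core of $C_0$ is $Z_\rho$.}

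Let $V$ be the vertex set of the model $\sZ$ of Section \ref{sec:reduction}. Suppose some $y\in V$ lies beyond $x\in V$, and choose $y$ with no point of $V$ beyond it. Then $y$ is a petal by \eqref{eq:petal}. Any form with $v_x\geq0$ has $v_y>0$, which contradicts \eqref{eq:support}.

Each $j\in J$ lies in $V$ or in the disc over an anchor, so there is a unique $\rho_j$ with $x_j(\rho_j)\in V$. Each point of $V$ lies in $V_\mu$ or has an anchor, and $V_\mu\setminus\sD\subset V$. Hence $V=V(\rho)$ and $\sC=\sC_\rho$.

\smallskip\noindent
\textbf{Step 2:} \emph{The derivatives of $F$ at a cut $\rho$.}

Define $\lambda^\pm$ as if $Z_\rho$ were a core, with the points $q$ above as anchors. By \eqref{eq:petal}, its petals are the vertices lying in $\sD$. We write $j\in B$ if $x_j(\rho_j)$ is the petal $B$.

We have $v_\rho=\min_{x\in V(\rho)}v_x$, so the lattice $\{v_\rho\geq0\}$ reduces to $H^0(Z_\rho,\omega)$. After rescaling by an element of valuation $i\rho_j$, the form $\phi_{j,i}$ reduces to the corresponding Taylor coefficient on the component $x_j(\rho_j)$, at the reduction of $c_j$. The forms attached to $V_\mu$ reduce to forms that detect restriction to the non-contracted components of $Z_\rho$.

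Give the first kind of form the weight $iu_j$, and the second kind the weight $0$. By Lemma \ref{lem:vol}(1), the derivative of $\vol(v_\rho)$ in the direction $u$ is the least total weight of a basis chosen among the reduced forms. Applying the same lemma over the residue field, we find that this derivative is
\[
\lambda^+\big((\min_{j\in q}u_j)_q\big)\quad\text{if }u\geq0,\qquad
-\lambda^-\big((\max_{j\in B}|u_j|)_B\big)\quad\text{if }u\leq0.
\]
Within $I$, the coordinates that can increase are those with $j\in q$ for some $q$. Those that can decrease are those with $j\in B$ for some $B$. Adding the derivative of $\ell$, we obtain
\begin{align}
F'(\rho;u)&=\sum_q\max_{j\in q}u_j-m\lambda^+\big((\min_{j\in q}u_j)_q\big)&&(u\geq0),\label{eq:up}\\
F'(\rho;u)&=m\lambda^-\big((\max_{j\in B}|u_j|)_B\big)-\sum_B\min_{j\in B}|u_j|&&(u\leq0).\label{eq:down}
\end{align}

\smallskip\noindent
\textbf{Step 3:} \emph{Conclusion.}

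Replacing each $\min$ by $\max$ in \eqref{eq:up} or \eqref{eq:down} cannot increase the right side. So it suffices to test directions $u$ that are constant on each $q$, respectively on each $B$. Thus $\rho$ is optimal exactly when $Z_\rho$ satisfies inequalities (1) and (2) of Definition \ref{def:stable}. With Step 1, this shows that every $m$-stable model comes from an optimal cut.

Conversely, let $\rho$ be an optimal cut. Then $Z_\rho$ has no tails, since the last component of a tail would violate \eqref{eq:support}. So $Z_\rho$ is the core of the special fiber of $\sC_\rho$. Condition (3) holds by construction.
\end{proof}

For $u$ in the recession cone of $I$, let $F_\infty(u)=\lim_{t\ra\infty}F(\rho+tu)/t$.

\begin{lemma}\label{lem:infinity}
The map over $K$ is $m$-stable if and only if $F_\infty(u)\geq0$ for all $u\leq0$, and $F_\infty(u)>0$ for all non-zero $u\geq0$.
\end{lemma}
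\begin{proof}
Here $u_j$ can be positive only for markings, which are the anchors of $C$. It can be negative only for $j$ on a petal of $C$, and every petal contains some $j$.

By Lemma \ref{lem:vol}(1), the slope of $\vol(v_\rho)$ at infinity is the least total weight of a basis chosen among the unreduced forms, with the weights of Step 2. Each component of $\sD$ meeting $J$ contributes $\max_{S\neq\emptyset}\sum_{j\in S}u_j$ to the slope of $\ell$. So $F_\infty$ is given by \eqref{eq:up} and \eqref{eq:down}, formed with the anchors, petals and functions $\lambda^\pm$ of $C$. We conclude as in Step 3.
\end{proof}

\subsubsection{Generization}
If an $m$-stable model exists, there is an optimal $\rho$. Convexity gives $F_\infty(u)\geq F'(\rho;u)$. So the generic fiber is $m$-stable by Lemma \ref{lem:infinity}.

\subsubsection{Existence of limits}
Suppose the generic fiber is $m$-stable. Lemmas \ref{lem:convex} and \ref{lem:infinity} give
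\[
F_\infty(u)\geq F_\infty(u\vee0)+F_\infty(u\wedge0)\geq0,
\]
and $F_\infty(u)=0$ forces $u\leq0$. Hence $F$ attains its minimum, on a rational polyhedron where $\sum\rho_j$ is bounded above. Choose a rational minimizer $\rho$ maximizing $\sum\rho_j$. It is optimal.

Suppose $\rho$ is not a cut. Choose $y\in V(\rho)$ lying beyond another point of $V(\rho)$, with no point of $V(\rho)$ beyond it. Slightly decrease all the $\rho_j$ with $x_j(\rho_j)=y$. This decreases $\ell$ and leaves $v_\rho$ unchanged, contradicting minimality. So $\rho$ is a cut, and $\sC_\rho$ is an $m$-stable model.

\subsubsection{Uniqueness of limits}
Let $\rho$ and $\rho'$ be optimal. Since $F(\rho\wedge\rho')\geq F(\rho')$, Lemma \ref{lem:convex} gives $F(\rho\vee\rho')\leq F(\rho)$. Thus $\rho\vee\rho'=\rho$, and by symmetry $\rho=\rho'$. By Lemma \ref{lem:cuts}, this completes the proof of Theorem \ref{thm:val}. \qed

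\part{Geometric properties}

\section{Stabilization}\label{sec:stab}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $E$ be the union of the contracted components of the core, and put $h_0=h^1(\sO_E)$. A connected contracted subcurve has genus at most $h_0$. The forms vanishing on all non-contracted components make up $H^0(\omega_E)$, so $\lambda^+(1,\ldots,1)\geq h_0$. There are at most $d+n$ anchors. If $h_0>0$, condition (2) therefore gives $mh_0<d+n$.

Thus, for $m\geq d+n$, an $m$-stable map satisfies $h_0=0$, property \eqref{eq:support} and condition (3). Conversely, assume these three properties, none of which involves $m$. Then $\lambda^+=0$, so (2) holds. Also $\lambda^-(b)\geq\max b_B$ by \eqref{eq:support}, and there are at most $d+n$ petals by (3). So (1) holds.
\end{proof}

By duality, the equality $h_0=0$ says that $H^1(C,L^t)=0$ for $t\gg0$. Equivalently, $R^1\mu_*\sO_C=0$.

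\section{Projectivity}\label{sec:proj}
From now on the ground field $k$ is algebraically closed of characteristic zero, and $X=\PP^r$. This suffices for Theorem \ref{thm:A}(3). A stack with finite diagonal is now Deligne--Mumford.

\subsection{A criterion}
We use the following case of Koll\'ar's ampleness lemma \cite[Lemma 3.9]{K}. Let $\sW$ be a nef vector bundle on a proper scheme, and let $\mathcal Q$ be a quotient bundle of a sum of copies of $\Sym^t\sW$. Suppose that the classifying map, to the Grassmannian modulo the projective linear group of $\sW$, has finite fibers and finite stabilizers. Then $\det\mathcal Q$ is ample.

A section of a line bundle is \emph{nilpotent} if it vanishes at every point.

\begin{lemma}\label{lem:kollar}
Let $\sM$ be a proper Deligne--Mumford stack, locally closed in the stack of maps from possibly non-reduced pointed curves to $\PP^r$. Let $\sN$ be a nef line bundle on its universal curve $\pi:\sC\ra\sM$. Suppose that on each fiber $\sN$ is very ample, has $H^1=0$, and has no non-zero nilpotent section. Then $\sM$ has projective coarse moduli space.
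\end{lemma}
\begin{proof}
Put $\sW=\pi_*\sN$, of rank $w$. Pull back to a smooth complete curve $T$, and let $M\subset\sW_T$ be a line subbundle. The corresponding section of $\sN\otimes\pi^*M^{-1}$ is non-zero on some reduced component $Y$ of $\sC_T$. Since $\sN$ is nef, $(\sN-\pi^*M)\cdot\sN\cdot Y\geq0$. Hence $\deg M\leq\sN^2\cdot[\sC_T]$.

The right side is the degree of the Deligne pairing $\langle\sN,\sN\rangle$. So $\sW^\vee\otimes\langle\sN,\sN\rangle$ is nef. Its $(w-1)$st exterior power is then nef, and is a twist of $\sW$ by a line bundle. After twisting $\sN$ we may assume that $\sW$ is nef.

For $t\gg0$, the kernel of the surjection
\[
\Sym^t\sW\otimes\big(H^0(\sO_{\PP^r}(t))\oplus k^n\big)\ra\mathcal Q:=\pi_*(\sN\otimes L)^t\oplus\bigoplus_i p_i^*\sN^t
\]
determines the pointed curve in $\PP(\sW)\times\PP^r$. Koll\'ar's lemma therefore applies on a finite cover of $\sM$ by a scheme \cite[Th\'eor\`eme 16.6]{LMB}. A power of $\det\mathcal Q$ descends to an ample line bundle on the coarse space.
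\end{proof}

\subsection{A polarization}
The universal curve over $\sMbar^m_{g,n}(\PP^r,d)$ has a morphism $\tau:\sC\ra\sZ$ collapsing the tails of every fiber. To construct it, choose \'etale locally a sum $D$ of sections through smooth points, one on each component of the core of a given fiber. By Section \ref{sec:reduction}, on nearby fibers $D$ has degree zero exactly on the tails. High multiples of $D$ are then globally generated with $H^1=0$ on fibers. So they define $\tau$, compatibly with base change.

Let $\omega_\tau$ be the line bundle equal to $\omega_\sC\otimes\tau^*\omega_\sZ^{-1}$ near the tails and trivial elsewhere. Fix $N\geq\max(3,mg)$. By condition (3), the line bundle
\[
\sL=\omega_\tau(p_1+\cdots+p_n)\otimes L^N
\]
is relatively ample. We will make it nef by twisting with a line bundle from the base. Let $\EE=\pi_*\omega_\sZ$. In additive notation, put
\[
\kappa=\langle\sL,\sL\rangle-2\langle\sL,\omega_\tau\rangle+2\big(\det R\pi_*\sL^{-1}-\det R\pi_*\sL\big).
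\]

Consider a family over a smooth complete curve $T$. We pass to finite covers of $T$ freely. In particular, the components, anchors and singular branches of the generic fiber are defined over $k(T)$. Each anchor $q$ of the generic fiber gives a section of the smooth locus of $\sZ/T$. Put
\[
\psi_q=\deg q^*\omega_{\sZ/T},\qquad a_q=\psi_q^+.
\]

By Section \ref{sec:reduction}, $\sC$ is glued from a family $\sC'$, generically without tails and marked by the $q$, and families $\sR_q$ of genus zero stable maps. Let $\mathsf f$ be the class of a fiber. On $\sR_q$ we have
\begin{equation}\label{eq:tail}
\sL\equiv\sK_q-\psi_q\mathsf f,
\end{equation}
where $\sK_q$ is the log dualizing sheaf of $\sR_q$ twisted by $L^N$. The bundle $\sK_q$ is nef by the semipositivity result \cite[Lemma 3]{FP}.

Let $Y$ be the normalization of a component of $\sZ$, and let $Y'\ra Y$ be the normalization of the corresponding component of $\sC'$. The smooth locus $Y^\circ$ of $Y/T$ has finite complement. The singular branches of the generic core give sections $s$ of $Y$, with conductor exponents $c_s\geq1$. Put
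\[
W=K_{Y/T}+\sum_s c_s s.
\]
Local sections of $\EE$ restrict to sections of $W$ on $Y^\circ$. On a petal there is a single section $s$, and $c_s\geq2$ by \eqref{eq:support}.

Let $H$ be a general hyperplane section of $Y'$. Its image lies in $Y^\circ$. If $L$ has generic degree $d_Y>0$ on $Y'$, put $\theta_Y=H\cdot W/d_Y$. Let $\theta$ be the maximum of $0$ and the $\theta_Y$. For a non-contracted petal put $b_Y=\theta_Y^-$. For a contracted petal choose an anchor $q_0$ on it, and put $b_Y=\psi_{q_0}^-$.

\begin{lemma}\label{lem:kappa}
$\deg\kappa\geq\sum a_q-\sum b_Y+2N\theta$.
\end{lemma}
\begin{proof}
By Riemann--Roch on the normalization $\widetilde\sC$, the degree of $\det R\pi_*\sL^{-1}-\det R\pi_*\sL$ is
\[
\sL\cdot K_{\widetilde\sC/T}+2\sum_x\delta(x)\,\sL\cdot x,
\]
where $x$ runs over the singular points of the generic fiber. If $x$ is singular on the core, then $\sL\cdot x=NL\cdot x\geq0$. Also, the conductor exponents at $x$ have sum at most $2\delta(x)$ \cite[IV.11]{Se}. By \eqref{eq:tail}, each $\sR_q$ contributes $(\sK_q-\psi_q\mathsf f)(\sK_q+\psi_q\mathsf f)=\sK_q^2\geq0$ to $\deg\kappa$. Hence $\deg\kappa\geq\sum_Y\kappa_Y$, where $\kappa_Y=\sL\cdot(\sL+2W)$ is computed on $Y'$.

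Let $e$ run over the nodes of tails in the fibers of $Y'$, with local equations $xy=\varpi^{\delta_e}$. Suppose the tail cut off by $e$ has degree $d_e$ and meets $n_e$ of the sections $q$; for these we write $q\in e$. Then $n_e+d_e\geq1$.

After resolving, each $e$ accounts for $\delta_e$ blow-ups of smooth points. So if divisors $D_1,D_2$ have degrees $D_i(e)$ on these tails and contain no component of them, then
\[
\omega_\tau^2=-\sum\delta_e,\quad \omega_\tau\cdot D_1=\sum\delta_eD_1(e),\quad
\tau_*D_1\cdot\tau_*D_2=D_1\cdot D_2+\sum\delta_eD_1(e)D_2(e).
\]
Here $\tau$ stands for $Y'\ra Y$. On $Y'$ we have $\sL=\omega_\tau+\sum q+NH$, and therefore
\begin{equation}\label{eq:kappa}
\kappa_Y=\sum_q\psi_q+2N\,H\cdot W+\sum_e\delta_e(n_e+2Nd_e-1)+2N\sum_qH\cdot q+N^2H^2.
\end{equation}
The last three terms are non-negative. If $Y$ is contracted, then $H$ is a sum of fibers, and $H\cdot W\geq0$ as well. There are three cases.

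\smallskip\noindent
\textbf{Case 1:} \emph{$Y$ is not a petal.} Then $W\cdot\sigma\geq0$ for every section $\sigma\subset Y^\circ$ other than the $s$. In positive genus this holds because $K_{Y/T}$ exceeds the nef relative canonical class of the minimal semistable model by an effective vertical divisor. In genus zero, take the logarithmic form with poles at two of the $s$. It is a section of $W$ on $Y^\circ$ that does not vanish along $\sigma$. So all terms of \eqref{eq:kappa} are non-negative. Thus $\kappa_Y\geq\sum a_q+2N\theta_Y^+$, with the last term omitted if $Y$ is contracted.

\smallskip
On a petal with affine coordinate $z$, the form $dz/(z-z(\sigma'))$ shows in the same way that
\begin{equation}\label{eq:log}
(W+\sigma')\cdot\sigma\geq0
\end{equation}
for any sections $\sigma,\sigma'\subset Y^\circ$ other than $s$. By base change and linearity, \eqref{eq:log} also holds with $\tau_*H/d_Y$ in place of $\sigma$, $\sigma'$ or both.

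\smallskip\noindent
\textbf{Case 2:} \emph{$Y$ is a contracted petal.} For $q\neq q_0$, inequality \eqref{eq:log} gives $\psi_q^-\leq\sum_{e\ni q,q_0}\delta_e$. Summing, $\sum_{q\neq q_0}\psi_q^-\leq\sum\delta_e(n_e-1)$. So $\kappa_Y\geq\sum a_q-b_Y$.

\smallskip\noindent
\textbf{Case 3:} \emph{$Y$ is a non-contracted petal.} Put $\xi_e=d_e/d_Y\in[0,1]$. By \eqref{eq:log},
\[
\theta_Y^-\leq H^2/d_Y^2+\sum_e\delta_e\xi_e^2,\qquad
\psi_q^-\leq H\cdot q/d_Y+\sum_{e\ni q}\delta_e\xi_e.
\]
Moreover,
\[
(n_e+2Nd_e-1)-(2Nd_Y-1)\xi_e^2-n_e\xi_e=(1-\xi_e)(n_e+2Nd_e-1-\xi_e)\geq0.
\]
So the last three terms of \eqref{eq:kappa} add up to at least $(2Nd_Y-1)\theta_Y^-+\sum\psi_q^-$. Hence $\kappa_Y\geq\sum a_q+2Nd_Y\theta_Y^+-b_Y$.

\smallskip
Summing over $Y$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:hodge}
$\deg\EE\leq\lambda^+(a)-\lambda^-(b)+g\theta$, where $\lambda^\pm$ are formed on the generic fiber.
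\end{lemma}
\begin{proof}
We filter $\EE$ by saturated subsheaves. We use repeatedly that a subsheaf of a direct sum of line bundles of degree at most $t$ has slope at most $t$.

Let $\EE_0\subset\EE$ consist of the forms vanishing on all petals with $b_Y>0$. Such a petal has a section $\sigma\subset Y^\circ$ with $W\cdot\sigma\leq-b_Y$, namely $q_0$ or a component of $H$. For $\eta|_Y=(cz^{i-1}+\text{lower terms})\,dz$, consider the rational section $c\,(dz|_\sigma)^i$ of $W^i|_\sigma$. It does not depend on the affine coordinate $z$.

This section is regular wherever $\eta$ is a regular section of $\EE$. Indeed, at a given point of $T$, choose $z$ so that the fiber component meeting $\sigma$ is the Gauss point of $|z|\leq1$. Then $c$ is integral by \eqref{eq:gauss}, and $dz$ is a local section of $W$ because $c_s\geq2$.

Now filter $\EE/\EE_0$ by $w^b$. These leading coefficients embed the graded piece of weight $t$ in a sum of line bundles of degree at most $-t$. Hence $\deg(\EE/\EE_0)\leq-\lambda^-(b)$.

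Let $\EE_1\subset\EE_0$ consist of the forms that also vanish on all non-contracted components. On such a component, general hyperplane sections provide arbitrarily many sections $\sigma$ with $W\cdot\sigma\leq\theta$. Evaluation along enough of them is injective on $\EE_0/\EE_1$. Hence $\deg(\EE_0/\EE_1)\leq g\theta$.

Finally, filter $\EE_1$ by $w_{a'}$, where $a'_q=a_q+\epsilon$ with $\epsilon>0$. The leading coefficient of a form of order $i-1$ at $q$ lies in $q^*\omega^i$, which has degree at most $ia_q'$. So the graded piece of weight $t$ has slope at most $t$, and $\deg\EE_1\leq\lambda^+(a')$. Let $\epsilon\ra0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(3)]
The stack is of finite type, so only finitely many functions $\lambda^+$ occur. By condition (2), there is a uniform $\epsilon>0$ with $\sum a_q-m\lambda^+(a)\geq\epsilon\sum a_q$. Lemmas \ref{lem:kappa} and \ref{lem:hodge}, condition (1), and the inequality $N\geq mg$ give
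\[
\deg(\kappa-m\det\EE)\geq\epsilon\sum_qa_q.
\]
So a fixed multiple $\sG$ of $\kappa-m\det\EE$ satisfies $\deg\sG\geq0$ and $\deg\sG\geq\psi_q$, for every $T$ and $q$.

We claim that $\sL\otimes\pi^*\sG$ is nef. It is relatively ample, so it suffices to test a section $\sigma$ of a family over a curve $T$. If $\sigma\subset\sR_q$, then $\sL\cdot\sigma\geq-\psi_q$ by \eqref{eq:tail}. If $\sigma=q$, then $\sL\cdot\sigma=-\psi_q+NL\cdot q\geq-\psi_q$. Otherwise $\sL\cdot\sigma\geq0$, because on $\sC'$ the class $\sL$ is the sum of $NL$, the sections $q$, and an effective vertical divisor. This proves the claim. Lemma \ref{lem:kollar} now applies to a high power of $\sL\otimes\pi^*\sG$.
\end{proof}

\section{Irreducible components}\label{sec:irred}
The stack $\sM_{g,n}(\PP^r,d)$ is irreducible for $d\geq\max(2,2g-1)$, being open in a projective bundle over the Picard stack. By the Clebsch--Hurwitz theorem, it is also irreducible for $r=1$ and $d\geq2$. In these cases a modular compactification is irreducible exactly when all its maps are smoothable. Theorem \ref{thm:C} follows from Viscardi's result for $g=1$ and Theorems \ref{thm:line}, \ref{thm:two} and \ref{thm:no} below.

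\subsection{Maps to a line}

\begin{theorem}\label{thm:line}
For $d\geq2$ and $m\geq d+n$, the closed substack of $\sMbar^m_{g,n}(\PP^1,d)$ lying over $\mathfrak V_g$ is irreducible.
\end{theorem}
\begin{proof}
Let $\mu:C\ra\PP^1$ be a point of it, and let $\sC$ be a smoothing of $C$ over $k[[\varpi]]$. Cover $\PP^1$ by $U_1\cong\bA^1$ and an open set $U_2$ over which $\mu$ is finite \'etale. By Section \ref{sec:stab}, $H^1(\mu^{-1}U_1,\sO)=0$. So the function $\mu$ on $\mu^{-1}U_1$ lifts to the formal completion of $\sC$.

Over $U_1\cap U_2$ the lift is \'etale, hence uniquely isomorphic to the trivial deformation. Glue it to the trivial deformation over $U_2$, algebraize, and lift the markings. Near the singular points of $C$ the new family is formally isomorphic to $\sC$. So it is a smoothing of $\mu$.
\end{proof}

\subsection{Genus two}
Let $\sUbar_2(\PP^r,d)$ be the stack of finite maps $\mu:C\ra\PP^r$ of degree $d$, with $C$ in $\mathfrak V_2$, such that:
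\begin{enumerate}
\item[(i)] $H^1(C,L)=0$;
\item[(ii)] $L^2$ has no non-zero nilpotent section.
\end{enumerate}

\begin{theorem}\label{thm:two}
For $r\geq1$ and $d\geq3$, the stack $\sUbar_2(\PP^r,d)$ is an irreducible modular compactification of $\sM_{2,0}(\PP^r,d)$. It is Deligne--Mumford, it is smooth over $\mathfrak V_2$, and its coarse space is projective.
\end{theorem}
\begin{proof}
Finiteness and (i) are open conditions. They make $\mu_*\sO_C$ a $2$-regular sheaf. So $H^1(L^2)=0$ and $\mu_*\sO_C(2)$ is globally generated, which implies that $L^2$ is very ample. The nilpotent sections form a closed subset of the projective bundle of sections of $L^2$, so (ii) is open too. Thus the stack is open and of finite type. It contains all maps with smooth domain.

By (i) and the Euler sequence, $H^1(\mu^*T_{\PP^r})=0$. So the stack is smooth over $\mathfrak V_2$, and the maps with smooth domain are dense. It remains to check the valuative criterion for a map from a smooth curve over $K$. Let $\overline\sC$ be its model with vertex set $V_\mu$. This is the normalization of every flat extension that is finite over $\PP^r_\Delta$.

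\smallskip\noindent
\textbf{Uniqueness.} Let $\sC$ be an extension in $\sUbar_2(\PP^r,d)$. By (ii), the inclusion of lattices $H^0(\sC,L^2)\subset H^0(\overline\sC,L^2)$ is injective modulo $\varpi$. So it is an equality, and $\sC$ is the image of $\overline\sC$ under $|L^2|$.

\smallskip\noindent
\textbf{Existence.} We use elementary modifications in the manner of Langton \cite{L}. A general projection gives a finite flat map $u:\overline\sC\ra\PP^1_\Delta$. Consider locally free subalgebras $\sA\subset u_*\sO_{\overline\sC}$ with the same generic fiber, such that:
\begin{itemize}
\item $H^0(\sA(1))$ contains the sections defining $\mu$;
\item the special fiber $\Spec\sA_0$ satisfies (ii).
\end{itemize}
The algebra $u_*\sO_{\overline\sC}$ is one of these. Choose one for which the finite length of $H^1(\sA(1))$ is least. We must show that this length is zero.

By (ii) and connectedness, $h^0(\sA_0)=1$. So $\sA_0=\sO\oplus\bigoplus\sO(-e_i)$ with all $e_i\geq1$, and $\sum(e_i-1)=2$ because the genus is two. If $H^1(\sA(1))\neq0$, then some $e_i\geq3$. Hence
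\[
\sA_0=\sB\oplus\sO(-3),\qquad \sB=\sO\oplus\sO(-1)^{d-2}.
\]
There is no non-zero map $\sB\otimes\sB\ra\sO(-3)$, so $\sB$ is a subalgebra. Therefore $\sA'=\ker(\sA\ra\sO_{\PP^1}(-3))$ is a locally free subalgebra of $\sA$.

Twisting by $\sO(1)$ shows that $H^0(\sA'(1))=H^0(\sA(1))$ and that the length of $H^1$ drops by one. Twisting by $\sO(2)$ gives $R\Gamma(\sA'(2))=R\Gamma(\sA(2))$. So $H^0(\sA_0'(2))\ra H^0(\sA_0(2))$ is bijective, and $\Spec\sA'_0$ satisfies (ii). This contradicts the choice of $\sA$.

\smallskip
The stack is thus proper. Its automorphism groups are affine, since they preserve the ample bundle $L$, and so they are finite. Lemma \ref{lem:kollar} applies with $\sN=L^2$.
\end{proof}

\subsection{Components that cannot be removed}

\begin{theorem}\label{thm:no}
Let $d\geq2g$. If $g,r\geq3$, every modular compactification of $\sM_{g,0}(\PP^r,d)$ is reducible. If $g,r\geq2$, every modular compactification by reduced curves is reducible.
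\end{theorem}

Put $h=3$ for the first assertion and $h=2$ for the second. Let $Q$ be a smooth curve of genus $h$, non-hyperelliptic if $h=3$. Let $E$ be a smooth curve of genus $g-h$, and form the nodal curve $C_0=Q\cup_pE$.

Let $L_0$ be a line bundle of degree $d$ on $C_0$ with $L_0|_Q=\omega_Q$. Its restriction $L_E$ to $E$ has degree at least $2(g-h)+2$. So $H^1(L_0)=H^1(\omega_Q)=k$, and $H^0(L_0)\ra H^0(\omega_Q)$ is surjective with kernel $H^0(L_E(-p))$. Call an element of this kernel \emph{transverse} if its zero at $p\in E$ is simple.

For a smoothing $(\sC,L)$ of $(C_0,L_0)$, let $\Lambda\subset H^0(L_0)$ be the image of $H^0(\sC,L)$. It is a hyperplane, because $L$ is non-special on the generic fiber.

\begin{lemma}\label{lem:transverse}
If $\Lambda$ surjects onto $H^0(\omega_Q)$, it contains no transverse section.
\end{lemma}
\begin{proof}
Write the node as $xy=\varpi^\delta$, with $y$ a coordinate on $E$. Suppose $s\in H^0(\sC,L)$ reduces to a transverse section. Locally, $s=\sum_{i\geq0}\alpha_iy^i+\sum_{i>0}\beta_ix^i$ with $\alpha_1$ a unit. The order $v$ of $s$ along $Q$ therefore satisfies $1\leq v\leq\delta$. Choose $s$ with $v$ maximal.

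The restriction of $\varpi^{-v}s$ to $Q$ is a section of $\omega_Q(p)$. By the residue theorem it is a section of $\omega_Q$, so it lifts to some $s'\in H^0(\sC,L)$. Then $s-\varpi^vs'$ contradicts the maximality of $v$.
\end{proof}

\begin{lemma}\label{lem:embed}
There is a smoothing for which $\Lambda$ is base point free and, if $h=3$, very ample.
\end{lemma}
\begin{proof}
Take $\sC$ regular. Let $o:H^0(L_0)\ra H^1(L_0)=k$ be the obstruction to lifting a section modulo $\varpi^2$. A lift of a transverse section, divided by $\varpi$, would give a differential on $Q$ with a single simple pole. So $o$ is non-zero on every transverse section.

It follows that $\Lambda=\ker o$, that $\Lambda$ contains $H^0(L_E(-2p))$, and that $\Lambda$ surjects onto $H^0(\omega_Q)$. Both $L_E(-2p)$ and $\omega_Q$ are base point free, so $\Lambda$ is too.

Now let $h=3$. Then $L_0$ embeds $C_0$, and $\Lambda$ gives the projection from the point $[o]$. This point lies in the $3$-plane $\Pi$ cut out by $H^0(L_E(-2p))$, and off the plane of $Q$. Twisting $L$ by a line bundle trivial on $C_0$, with first-order class $\gamma\in H^1(\sO_{C_0})$, adds the cup product with $\gamma$ to $o$. By Serre duality this cup product is an arbitrary linear form on $H^0(\omega_Q)$. So we may take $[o]$ general in $\Pi$.

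Since $E\not\subset\Pi$, the set $E\cap\Pi$ is finite. Hence the secant and tangent lines of $C_0$ contained in $\Pi$ sweep out a set of dimension at most two. The others form a family of dimension at most two, and each meets $\Pi$ at most once. So projection from a general point of $\Pi$ embeds $C_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:no}]
Take the smoothing of Lemma \ref{lem:embed}. Lifts of $r+1$ general elements of $\Lambda$ give a finite map $\sC\ra\PP^r_\Delta$, which is an embedding if $h=3$. Let $\sM$ be a modular compactification as in the theorem. After base change, the generic fiber extends to a family $\sC'$ in $\sM$.

There is a birational morphism $\sC'\ra\sC$ over $\PP^r$. For $h=3$ this holds because $\sC$ is the closure of the image of the generic fiber. For $h=2$ it follows from Lemma \ref{lem:models}, since $C'_0$ is reduced. As $\sC$ is normal, the induced map $\phi:C_0'\ra C_0$ is an isomorphism outside finitely many points of $C_0$.

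Let $\nu:C_0\ra\PP^r$ be given by $r+1$ general sections of $L_0$. Since $\sM$ is open, it contains $\nu\circ\phi$. Since $r\geq h$, the span of these sections surjects onto $H^0(\omega_Q)$, and it contains a section that vanishes on $Q$ and has only simple zeros on $E$.

Suppose that $\nu\circ\phi$ has a smoothing, and take the Kontsevich stable limit of that smoothing. This limit has exactly two non-contracted components. Their normalizations are $Q$ and $E$, mapped by $\nu$. Their genera add up to $g$, so the dual graph is a tree and all other components are rational. By stability there are no other components.

So $Q$ and $E$ are joined at one node. Wherever this node lies, the linear forms on $\PP^r$ contradict Lemma \ref{lem:transverse}. Thus $\sM$ contains a map that is not smoothable.
\end{proof}

\section{Examples}\label{sec:example}

\subsection{A smooth contracted core}
Let the core be smooth of genus $g$ and contracted, with $s$ anchors and with stable tails. For $m\geq2$, \emph{the map is $m$-stable if and only if $s>mg$}. This is the direct analogue of Definition \ref{def:V}(2).

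Necessity follows from $\lambda^+(1,\ldots,1)\geq g$. For sufficiency, order the weights as $a_1\leq\cdots\leq a_s$. A form with $w_a(\eta)>a_j$ vanishes at the first $j$ anchors. For $j\leq2g$, Clifford's theorem bounds the dimension of the space of such forms by $g-j/2$. Hence
\[
m\lambda^+(a)\leq\frac m2(a_1+\cdots+a_{2g})\leq\frac{mg}{s}\sum a_q<\sum a_q.
\]

\subsection{Plane quartics of genus two}
Take $(g,n,r,d)=(2,0,2,4)$, so that the main component has dimension $13$. By Theorem \ref{thm:B}, no subcurve of genus two is contracted for $m\geq2$, and none of genus one for $m\geq4$.

For every $m$ there remain the maps from $Q\cup E$, where $Q$ is a genus two double cover of a line and $E$ is a conic. They form a family of dimension $8+5=13$, and so lie in an extra component. By Lemma \ref{lem:transverse}, such a map can be smoothed only if the conic is tangent to the line.

These maps do not belong to $\sUbar_2(\PP^2,4)$. Consider a smoothing of one of them with regular total space. Since $o\neq0$, the module $H^1(\sC,L)$ has length one. So a single modification, as in Theorem \ref{thm:two}, gives the limit. Here $\Spec\sB$ is the line joined to the conic at a node, and the limit is its thickening along the line by the square-zero ideal $\sO(-3)$.

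\begin{thebibliography}{ABCDE}
\scriptsize

\bibitem[AK]{AK} V.\ Alexeev and A.\ Knutson. \textit{Complete moduli spaces of branchvarieties}, J.\ Reine Angew.\ Math.\ 639 (2010), 39--71.

\bibitem[BPR]{BPR} M.\ Baker, S.\ Payne, and J.\ Rabinoff. \textit{On the structure of non-Archimedean analytic curves}, Contemp.\ Math.\ 605 (2013), 93--121.

\bibitem[Ba]{Ba} L.\ Battistella. \textit{Modular compactifications of $\sM_{2,n}$ with Gorenstein singularities}, arXiv:1906.06367.

\bibitem[BC]{BC} L.\ Battistella and F.\ Carocci. \textit{A smooth compactification of the space of genus two curves in projective space via logarithmic geometry and Gorenstein curves}, arXiv:2008.13506.

\bibitem[BCM]{BCM} L.\ Battistella, F.\ Carocci, and C.\ Manolache. \textit{Reduced invariants from cuspidal maps}, arXiv:1801.07739.

\bibitem[BDP]{BDP} L.\ Battistella, A.\ Di Lorenzo, and M.\ Pernice. \textit{The unbearable projectivity of being a good moduli space of Gorenstein curves of genus one with non-colliding markings}, arXiv:2610.08742.

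\bibitem[Bo]{Bo} S.\ Bosch. \textit{Eine bemerkenswerte Eigenschaft der formellen Fasern affinoider R\"aume}, Math.\ Ann.\ 229 (1977), 25--45.

\bibitem[BL]{BL} S.\ Bosch and W.\ L\"utkebohmert. \textit{Stable reduction and uniformization of abelian varieties I}, Math.\ Ann.\ 270 (1985), 349--379.

\bibitem[BLR]{BLR} S.\ Bosch, W.\ L\"utkebohmert, and M.\ Raynaud. \textit{Formal and rigid geometry IV. The reduced fibre theorem}, Invent.\ Math.\ 119 (1995), 361--398.

\bibitem[BE]{BE} S.\ Boucksom and D.\ Eriksson. \textit{Spaces of norms, determinant of cohomology and Fekete points in non-Archimedean geometry}, Adv.\ Math.\ 378 (2021), 107501.

\bibitem[BKN]{BKN} S.\ Bozlee, B.\ Kuo, and A.\ Neff. \textit{A classification of modular compactifications of the space of pointed elliptic curves by Gorenstein curves}, Algebra Number Theory 17 (2023), 127--163.

\bibitem[CFHR]{CFHR} F.\ Catanese, M.\ Franciosi, K.\ Hulek, and M.\ Reid. \textit{Embeddings of curves and surfaces}, Nagoya Math.\ J.\ 154 (1999), 185--220.

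\bibitem[FP]{FP} W.\ Fulton and R.\ Pandharipande. \textit{Notes on stable maps and quantum cohomology}, Proc.\ Sympos.\ Pure Math.\ 62, Part 2 (1997), 45--96.

\bibitem[HFJR]{HFJR} D.\ Halpern-Leistner, A.\ Fernandez Herrero, T.\ Jones, and R.\ Ramkumar. \textit{Projectivity of the moduli of equidimensional branchvarieties}, preprint, 2024.

\bibitem[HLN]{HLN} Y.\ Hu, J.\ Li, and J.\ Niu. \textit{Genus two stable maps, local equations and modular resolutions}, arXiv:1201.2427.

\bibitem[K]{K} J.\ Koll\'ar. \textit{Projectivity of complete moduli}, J.\ Diff.\ Geom.\ 32 (1990), 235--268.

\bibitem[L]{L} S.\ Langton. \textit{Valuative criteria for families of vector bundles on algebraic varieties}, Ann.\ of Math.\ 101 (1975), 88--110.

\bibitem[LMB]{LMB} G.\ Laumon and L.\ Moret-Bailly. \textit{Champs alg\'ebriques}, Springer, 2000.

\bibitem[P]{P} A.\ Polishchuk. \textit{Moduli of curves with nonspecial divisors and relative moduli of $A_\infty$-structures}, arXiv:1511.03797.

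\bibitem[RSW]{RSW} D.\ Ranganathan, K.\ Santos-Parker, and J.\ Wise. \textit{Moduli of stable maps in genus one and logarithmic geometry I}, arXiv:1708.02359.

\bibitem[Se]{Se} J.-P.\ Serre. \textit{Algebraic Groups and Class Fields}, Springer GTM 117, 1988.

\bibitem[S1]{S1} D.\ Smyth. \textit{Modular compactifications of $\sM_{1,n}$ I}, arXiv:0808.0177v2.

\bibitem[S2]{S2} D.\ Smyth. \textit{Modular compactifications of the space of pointed elliptic curves II}, Compos.\ Math.\ 147 (2011), 1843--1884.

\bibitem[S3]{S3} D.\ Smyth. \textit{Towards a classification of modular compactifications of $\sM_{g,n}$}, Invent.\ Math.\ 192 (2013), 459--503.

\bibitem[V]{V} M.\ Viscardi. \textit{Alternate compactifications of the moduli space of genus one maps}, arXiv:1005.1431.

\end{thebibliography}
\end{document}
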